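\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Integer scalings of square tilings via sums modulo one]
{Integer scalings of square tilings and related tilings via sums modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keleti, Lacina, Liu, Liu and Tuir\'an Rangel used Diophantine approximation to show that a rectangle tiled by $n$ squares can be scaled so that the squares have integer sides and the rectangle has sides at most $4^n$. We give a half-page proof, in which one count of sums modulo $1$ yields both rationality and the bound. It needs no linear algebra, no uniqueness theorem and no approximation. Counting such sums also proves their theorems on rectangular, higher-dimensional and triangular tiles, in each case with a smaller bound.
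\end{abstract}
\maketitle

\section{Introduction}

The arithmetic of squared rectangles begins with a theorem from 1903.

\begin{theorem}[M.~Dehn \cite{Dehn}]\label{t:dehn}
In a tiling of a rectangle by finitely many squares, the sides of the rectangle and of the squares are all commensurable.
\end{theorem}

Thus some scaling gives every tile an integer side. How large must the rectangle become? This is one form of the problem of \emph{Mrs Perkins's quilt}. Keleti, Lacina, Liu, Liu and Tuir\'an Rangel gave the following answer, and our main purpose is to prove it simply.

\begin{theorem}[{\cite[Theorem 1.2]{KLLLT}}]\label{t:main}
A rectangle tiled by $n$ squares can be scaled so that every square has integer side and no side of the rectangle exceeds $4^n$.
\end{theorem}

We know of three earlier routes to such a bound.
\begin{enumerate}
\item \emph{Resistor networks.} Following Brooks, Smith, Stone and Tutte \cite{BSST}, one identifies the side lengths with the unique solution of Kirchhoff's equations and bounds the determinant of this system by the matrix-tree theorem. Networks led Conway \cite{Conway} to the bound $2^n$ (see also Kenyon \cite{Kenyon}), and Fomin \cite{Fomin} to $\tau^n$ with $\tau\approx1.8637$.
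\item \emph{Diophantine approximation.} The proof in \cite{KLLLT} shows that there are at most $n+3$ coordinates, brings them close to integers by Dirichlet's theorem, and then proves by an energy argument that the side lengths are exactly integers.
\item \emph{Interval matrices.} Perrier \cite{Perrier} recently recovered $2^n$. He counts the coordinates, proves that an incidence matrix has a one-dimensional kernel, and bounds its minors by total unimodularity.
\end{enumerate}
Each route proves a rigidity statement and then makes a separate estimate. Our proof has no rigidity step and does not assume Theorem~\ref{t:dehn}. In a rectangle of height $1$, the height of each interior horizontal side is a mean of other such heights. This lets us rewrite any sum of heights so that no interior height is repeated many times. Modulo $1$ these sums therefore form a small finite group, and its order is the scaling factor.

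Put
\[
\beta=3^{2/3}=2.080\ldots
\]
The proof gives $\beta^{n-1}$ in place of $4^n$ at no extra cost. We do not improve on Fomin's constant.

The other scaling theorems of \cite{KLLLT} also follow by counting sums modulo $1$. None of them is needed for Theorem~\ref{t:main}.

\begin{theorem}\label{t:rect}
Let a rectangle be tiled by $n$ rectangles with side ratios $p_i:q_i$, where $p_i$ and $q_i$ are positive integers. Then it can be scaled so that all tiles have integer sides and its own sides are at most $\prod_{i=1}^n(p_i+q_i)$.
\end{theorem}

The bound in \cite[Theorem 1.4]{KLLLT} is $8^n\prod_i\max\{p_i,q_i\}$. For squares, Theorem~\ref{t:rect} gives Conway's $2^n$, again without linear algebra.

\begin{theorem}\label{t:cubes}
Let a hypercuboid of dimension $d\ge2$ be tiled by $n$ hypercubes. Then it can be scaled so that all tiles have integer sides, its shortest side is at most $\beta^{2(n-1)/d}$, and its longest side is at most $n\beta^{2(n-1)/d}$.
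\end{theorem}

Here \cite[Theorem 1.5]{KLLLT} has $4^{2(n-1)/d+1}$ in place of $\beta^{2(n-1)/d}$, while the method of \cite{Perrier} gives $d^n$.

\begin{theorem}\label{t:tri}
An equilateral triangle tiled by $n$ equilateral triangles can be scaled so that all tiles have integer sides and its own side is at most $3^{(n-1)/3}$.
\end{theorem}

The bound in \cite[Theorem 1.6]{KLLLT} is $4^{(2n-2)/3}$. Triangle tilings have also been studied through latin bitrades and their abelian groups \cite{DHK}, which are related to sandpile groups \cite{McCourt}, and we claim no priority for the constant in Theorem~\ref{t:tri}.

The moves by which we rewrite sums are known. The mean value property of the heights is Kirchhoff's law, as in \cite{BSST} and, for triangles, \cite{Tutte}. The replacement in Lemma~\ref{l:means} is a toppling in the sandpile or chip-firing model \cite{Dhar,HLMPPW}, and the lemma reflects the fact that every element of a sandpile group has a stable representative. The sum of squares is a familiar monovariant for such games on a line \cite{ALSSTW}. The proof of Theorem~\ref{t:rect} is a weighted form of Gioan's cycle--cocycle reversal \cite{Gioan} (see also \cite{BBY}), which rests on Minty's alternative between a directed cycle and a directed cut \cite{Minty}. Our contribution is to apply these moves directly to the real lengths in a tiling, taken modulo $1$, where none of the surrounding theory is needed. We have not seen this done before.

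As in \cite{KLLLT}, the sides of the tiles are always taken to be parallel to those of the tiled figure. The only algebra we use is that a finite nonempty set $G\subset\R/\Z$ closed under addition is a subgroup, so that $|G|\,g=0$ for all $g\in G$.

Section~\ref{s:main} contains the whole proof of Theorems~\ref{t:dehn} and~\ref{t:main}. Rectangular tiles are treated in Section~\ref{s:rect}, higher dimensions in Section~\ref{s:cubes}, and triangles in Section~\ref{s:tri}.

\section{Means of heights and the proof of Theorem~\ref{t:main}}\label{s:main}

We need one fact about tilings and one about numbers.

\begin{observation}\label{o:mean}
Let $[0,w]\times[0,1]$ be tiled by squares, and suppose that exactly $m\ge1$ of them have a horizontal side at height $x\in(0,1)$. Then $x$ is the arithmetic mean of the heights of the $m$ opposite sides.
\end{observation}

\begin{proof}
Let $u_1,\dots,u_k$ be the side lengths of the squares with bottom at height $x$, and $v_1,\dots,v_l$ those of the squares with top at height $x$. The rectangle has the same width just above and just below this height, so $\sum u_i=\sum v_j$. Hence the $m=k+l$ numbers $x+u_i$ and $x-v_j$ have mean $x$.
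\end{proof}

\begin{lemma}\label{l:means}
Let $X\subset(0,1)$ be finite. Suppose that each $x\in X$ is the arithmetic mean of $m_x$ elements of $X\cup\{0,1\}$ other than $x$, with repetitions allowed. Then $QX\subset\Z$ for some positive integer
\[
Q\le\prod_{x\in X}m_x\le 3^{\frac13\sum_{x\in X}m_x}.
\]
\end{lemma}

\begin{proof}
Consider finite sums with terms in $X\cup\{0,1\}$, repetitions allowed, and let $G\subset\R/\Z$ be the set of their values modulo $1$.

Given a sum, only finitely many sums have the same value and the same number of terms. Among them choose one whose terms have the largest sum of squares. In it, each $x\in X$ occurs fewer than $m_x$ times. Otherwise we could replace $m_x$ copies of $x$ by the numbers $y_1,\dots,y_{m_x}$ of which it is the mean, and the sum of squares would grow by
\[
\sum_j y_j^2-m_xx^2=\sum_j(y_j-x)^2>0.
\]
The terms $0$ and $1$ vanish modulo $1$, so $|G|\le\prod m_x$. Since $G$ is finite and closed under addition, it is a group, and we may take $Q=|G|$. The second inequality holds because $m^3\le3^m$ for every positive integer $m$.
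\end{proof}

We now state Theorem~\ref{t:main} with the constant that the argument gives. The statement contains Theorem~\ref{t:dehn}.

\begin{theorem}\label{t:sharper}
A rectangle tiled by $n$ squares can be scaled so that every square has integer side and no side of the rectangle exceeds $\beta^{n-1}$, which is less than $4^n$.
\end{theorem}

\begin{proof}
Take the rectangle to be $[0,w]\times[0,1]$ with $w\le1$. Let $X$ be the set of heights in $(0,1)$ of horizontal sides of tiles, and let $m_x$ be the number of these sides at height $x$. The tiles have $2n$ horizontal sides, at least two of them on the boundary, so $\sum m_x\le2n-2$. By Observation~\ref{o:mean} and Lemma~\ref{l:means}, scaling by some positive integer $Q\le3^{(2n-2)/3}=\beta^{n-1}$ makes all heights integers. The side of each square is a difference of two heights, and the longest side of the rectangle is now $Q$.
\end{proof}

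\begin{remarks}
1. For an example, place two squares of side $\frac13$ on top of one of side $\frac23$. The only interior height is $\frac23$, which is the mean of $0,1,1$. Here $G=\{0,\frac13,\frac23\}$ and $Q=3$.

2. The proof bypasses \cite[Theorem 1.3]{KLLLT}. That result says that the squares have integer sides if the top and bottom of the rectangle lie at integer heights and all vertex coordinates are less than $\frac14$ from integers. It too has a short proof, by the standard device of a signed area (compare \cite{Perrier,Wagon}). Let $\delta(x)$ be $x$ minus its nearest integer, and give $[a,b]\times[c,e]$ the area $(\delta(b)-\delta(a))(\delta(e)-\delta(c))$. Extending all sides to a grid shows that this area is additive. For the $i$-th square, both factors lie in $(-\frac12,\frac12)$ and are congruent to its side modulo $1$, so they have a common value $t_i$. The whole rectangle has area $0$. Hence $\sum t_i^2=0$, and every side is an integer.
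\end{remarks}

\section{Tiling by rectangles}\label{s:rect}

For rectangular tiles we count sums of tile sizes instead of sums of heights. Theorem~\ref{t:rect} follows from the next statement by taking the longest side to be vertical.

\begin{theorem}\label{t:rect2}
Let $[0,w]\times[0,1]$ be tiled by $n$ rectangles, the $i$-th of height $p_ic_i$ and width $q_ic_i$, where $p_i,q_i$ are positive integers and $c_i>0$. Then there is a positive integer $Q\le\prod_i(p_i+q_i)$ such that $Qc_i\in\Z$ for all $i$.
\end{theorem}

\begin{proof}
Call $\sum k_ic_i$ an \emph{admissible sum} if the $k_i$ are integers with $0\le k_i<p_i+q_i$. Let $G\subset\R/\Z$ be the set of values of admissible sums. We shall prove the following.
\begin{itemize}
\item[$(*)$] If an admissible sum has $k_j=p_j+q_j-1$, then it is congruent modulo $1$ to an admissible sum with smaller $k_j$.
\end{itemize}
This gives $G+c_j\subset G$ for every $j$. So $G$ is closed under addition and contains each $c_j$, and we may take $Q=|G|$.

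Let $b_i,t_i\in\R/\Z$ be the heights modulo $1$ of the bottom and top of tile $i$. For each $v\in\R/\Z$ we have
\begin{equation}\label{e:balance}
\sum_{i:\,t_i=v}q_ic_i=\sum_{i:\,b_i=v}q_ic_i .
\end{equation}
For $v\neq0$ this is the comparison of widths in Observation~\ref{o:mean}, and for $v=0$ both sides equal $w$.

Given a sum as in $(*)$, draw an \emph{up arrow} $b_i\to t_i$ whenever $k_i\ge p_i$, and a \emph{down arrow} $t_i\to b_i$ whenever $k_i<q_i$. A tile may carry both arrows or neither, but tile $j$ carries just the up arrow. Let $U$ be the set of points reachable from $t_j$ along arrows, including $t_j$ itself.

Suppose that $b_j\in U$. A shortest path from $t_j$ to $b_j$, followed by the up arrow of tile $j$, is a cycle that uses no tile twice. Subtract $p_i$ from $k_i$ for each of its up arrows, and add $p_i$ to $k_i$ for each of its down arrows. The sum stays admissible and $k_j$ decreases. The value modulo $1$ is unchanged, because the changes of height around a cycle add up to $0$ in $\R/\Z$.

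Suppose instead that $b_j\notin U$. Adding \eqref{e:balance} over $v\in U$ and cancelling common terms gives
\[
\sum_{i:\,t_i\in U,\ b_i\notin U}q_ic_i=\sum_{i:\,b_i\in U,\ t_i\notin U}q_ic_i .
\]
No arrow leaves $U$, so $k_i\ge q_i$ for the indices on the left, which include $j$, and $k_i<p_i$ for those on the right. Subtract $q_i$ from $k_i$ for the former, and add $q_i$ to $k_i$ for the latter. The sum stays admissible, its value is unchanged, and $k_j$ decreases.
\end{proof}

\section{Tiling of hypercuboids}\label{s:cubes}

Let $H=\prod_{k=1}^d[0,L_k]$ be tiled by $n$ hypercuboids, and let $e_1,\dots,e_d$ be the coordinate vectors. A \emph{level} is a hyperplane that meets the interior of $H$ and contains a facet of a tile. To gain the factor $1/d$ in the exponent, we need a direction with few levels. The following count is \cite[Lemma 4.3(i)]{KLLLT}, and we prove it by a condensed form of the minimal point argument used there.

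\begin{lemma}\label{l:levels}
There are at most $n-1$ levels.
\end{lemma}

\begin{proof}
Replace each tile by its half-open version $\prod_k[a_k,b_k)$, and call $a$ its \emph{corner}. These sets partition $\prod_k[0,L_k)$. Each level contains the corner of some tile, since an upper facet inside $H$ is covered by lower facets of other tiles. Assign to each level a corner lying in it with the least sum of coordinates. The origin is never assigned, so it suffices to show that no corner is assigned twice.

Suppose that $a$ is assigned to the levels perpendicular to $e_k$ and $e_l$, where $k\ne l$. Let $\varepsilon>0$ be smaller than every positive difference of vertex coordinates. The tile containing $a-\varepsilon e_k$ has a corner $a'\le a-\varepsilon e_k$, coordinatewise. By minimality $a'_l\ne a_l$, so this tile also contains $a-\varepsilon e_k-\varepsilon e_l$. By symmetry, so does the tile containing $a-\varepsilon e_l$. Thus a single tile contains $a-\varepsilon e_k$ and $a-\varepsilon e_l$. Being a product set, it contains $a$. This is impossible, as the tile containing $a$ has $a$ as its corner.
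\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubes}]
By Lemma~\ref{l:levels}, we may assume that the number $N$ of levels perpendicular to $e_1$ is at most $(n-1)/d$. Scale so that $L_1=1$, and let $X\subset(0,1)$ be the set of first coordinates of these levels. Let $D_x$ be the number of tiles with a facet in the level at $x$, so that $\sum D_x\le2n-2$.

Fix $x\in X$. Choose a point $z$ in one of these $D_x$ facets such that none of $z_2,\dots,z_d$ is a vertex coordinate. Then $z$ lies in exactly two tiles, one on each side of the level. For $l=2,\dots,d$, the plane $z+\R e_1+\R e_l$ cuts out a rectangle tiled by squares. A tile with a facet in our level that meets two of these planes must contain $z$, since it is a product set. Hence one of the planes meets only
\[
m_x\le2+\frac{D_x-2}{d-1}
\]
of the $D_x$ tiles. Apply Observation~\ref{o:mean} in that plane, with the first coordinate as height. It shows that $x$ is the mean of $m_x$ other elements of $X\cup\{0,1\}$. Moreover,
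\[
\sum_{x\in X}m_x\le 2N+\frac{2n-2-2N}{d-1}
=\frac{2(d-2)N+2(n-1)}{d-1}\le\frac{4(n-1)}{d}.
\]
By Lemma~\ref{l:means}, scaling by some positive integer $Q\le\beta^{2(n-1)/d}$ makes the first coordinates of all vertices integers. Then all hypercubes have integer sides, and one side of $H$ equals $Q$. Every tile has side at most $Q$, so every side of $H$ is at most $nQ$.
\end{proof}

Plane sections also carry Section~\ref{s:rect} to higher dimensions. The result sharpens \cite[Theorem 6.2]{KLLLT}.

\begin{theorem}
Suppose that the $i$-th tile of $H$ has dimensions $r_{i,1}c_i\times\dots\times r_{i,d}c_i$, where the $r_{i,k}$ are positive integers. For any $k\ne l$, we can scale $H$ so that all tiles have integer sides and the $k$-th side of $H$ is at most $\prod_i(r_{i,k}+r_{i,l})$.
\end{theorem}

\begin{proof}
Scale so that $L_k=1$, put $p_i=r_{i,k}$ and $q_i=r_{i,l}$, and define admissible sums over all $n$ tiles as in the proof of Theorem~\ref{t:rect2}. It is enough to check $(*)$. Take a generic plane through tile $j$ parallel to $e_k$ and $e_l$. Apply the planar case of $(*)$ to the tiles that it meets, and leave the other coefficients alone.
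\end{proof}

\section{Triangle tilings}\label{s:tri}

Let $T$ be an equilateral triangle of side $1$, standing on a horizontal base and tiled by $n$ equilateral triangles. We measure heights from the base in units of $\sqrt3/2$, so that a tile of side $s$ has height $s$. Each tile has one horizontal side, and we call the opposite vertex its \emph{apex}. Observation~\ref{o:mean} has the following counterpart.

\begin{observation}\label{o:tri}
Let $x\in(0,1)$ be the height of a vertex of a tile. Then some tile has its horizontal side at height $x$, and $x$ is the mean of the apex heights of all such tiles.
\end{observation}

\begin{proof}
Let $P$ be a vertex at height $x$, and suppose that no horizontal side lies at this height. Then each of the two horizontal rays from $P$ starts either into the exterior of $T$ or into a tile that has $P$ in the interior of a slanted side. These are two different regions, and each fills an angle of $180^\circ$ at $P$. This leaves no room for the tile with vertex $P$, which proves the first claim.

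Now compare the widths of $T$ at heights $x+\varepsilon$ and $x-\varepsilon$ as $\varepsilon\to0$. A tile that crosses height $x$ contributes equally to the two limits, and a tile with apex at height $x$ contributes nothing. So the horizontal sides at height $x$ satisfy $\sum u_i=\sum v_j$, where the lengths $u_i$ belong to tiles above and the lengths $v_j$ to tiles below. The apex heights $x+u_i$ and $x-v_j$ therefore have mean $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tri}]
Let $X$ be the set of vertex heights in $(0,1)$, and let $m_x$ be the number of tiles with horizontal side at height $x$. At least one tile stands on the base of $T$, so $\sum m_x\le n-1$. By Observation~\ref{o:tri} and Lemma~\ref{l:means}, scaling by some positive integer $Q\le3^{(n-1)/3}$ makes all vertex heights integers. Each side length is a difference of two such heights.
\end{proof}

\begin{remark}
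As noted in \cite{KLLLT}, an isosceles trapezoid tiled by $n$ equilateral triangles is completed to an equilateral triangle by one more tile, and a parallelogram by two more. Theorem~\ref{t:tri} thus gives the bounds $3^{n/3}$ and $3^{(n+1)/3}$ for their longest sides.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALSSTW}
R.~Anderson, L.~Lov\'asz, P.~Shor, J.~Spencer, \'E.~Tardos and S.~Winograd,
\emph{Disks, balls, and walls: analysis of a combinatorial game},
Amer. Math. Monthly \textbf{96} (1989), 481--493.

\bibitem{BBY}
S.~Backman, M.~Baker and C.~H.~Yuen,
\emph{Geometric bijections for regular matroids, zonotopes, and Ehrhart theory},
arXiv:1701.01051.

\bibitem{BSST}
R.~L.~Brooks, C.~A.~B.~Smith, A.~H.~Stone and W.~T.~Tutte,
\emph{The dissection of rectangles into squares},
Duke Math. J. \textbf{7} (1940), 312--340.

\bibitem{Conway}
J.~H.~Conway,
\emph{Mrs Perkins's quilt},
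Proc. Cambridge Philos. Soc. \textbf{60} (1964), 363--368.

\bibitem{Dehn}
M.~Dehn,
\emph{\"Uber Zerlegung von Rechtecken in Rechtecke},
Math. Ann. \textbf{57} (1903), 314--332.

\bibitem{Dhar}
D.~Dhar,
\emph{Self-organized critical state of sandpile automaton models},
Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem{DHK}
A.~Dr\'apal, C.~H\"am\"al\"ainen and V.~Kala,
\emph{Latin bitrades, dissections of equilateral triangles and abelian groups},
arXiv:0907.1789.

\bibitem{Fomin}
D.~Fomin,
\emph{Elementary proof for the bounds of the complexity of a planar multigraph and the size of a prime rectangular squaring},
arXiv:2103.10523.

\bibitem{Gioan}
E.~Gioan,
\emph{Enumerating degree sequences in digraphs and a cycle--cocycle reversing system},
European J. Combin. \textbf{28} (2007), 1351--1366.

\bibitem{HLMPPW}
A.~E.~Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp and D.~B.~Wilson,
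\emph{Chip-firing and rotor-routing on directed graphs},
arXiv:0801.3306.

\bibitem{KLLLT}
T.~Keleti, S.~Lacina, C.~Liu, M.~Liu and J.~R.~Tuir\'an Rangel,
\emph{Tiling of rectangles with squares and related problems via Diophantine approximation},
Discrete Math. \textbf{346} (2023), 113442; arXiv:2201.11545.

\bibitem{Kenyon}
R.~Kenyon,
\emph{Tiling a rectangle with the fewest squares},
J. Combin. Theory Ser. A \textbf{76} (1996), 272--291.

\bibitem{McCourt}
T.~A.~McCourt,
\emph{Growth rates of groups associated with face 2-coloured triangulations and directed Eulerian digraphs on the sphere},
arXiv:1408.2984.

\bibitem{Minty}
G.~J.~Minty,
\emph{Monotone networks},
Proc. Roy. Soc. London Ser. A \textbf{257} (1960), 194--212.

\bibitem{Perrier}
P.~Perrier,
\emph{An algebraic approach to the arithmetic of square tilings},
arXiv:2605.01944.

\bibitem{Tutte}
W.~T.~Tutte,
\emph{The dissection of equilateral triangles into equilateral triangles},
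Proc. Cambridge Philos. Soc. \textbf{44} (1948), 463--482.

\bibitem{Wagon}
S.~Wagon,
\emph{Fourteen proofs of a result about tiling a rectangle},
Amer. Math. Monthly \textbf{94} (1987), 601--617.

\end{thebibliography}

\end{document}
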